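# Existence of minimal Agler decompositions in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball, Kaliuzhnyi-Verbovetskyi, Sadosky and Vinnikov realized a Schur–Agler function inside its minimal scattering system, assuming that it has a *minimal* augmented Agler decomposition. They asked whether such a decomposition always exists. We prove that one exists, in any number of variables, for every operator-valued function of Agler norm less than one that is a limit of polynomials in that norm. Minimal decompositions are in fact generic for these functions. Strictly closely connected decompositions are generic for every function of Agler norm less than one. In three or more variables, we show by counterexamples that none of these hypotheses can be dropped.

## 1. Introduction

Let $d\ge2$, and let $\mathcal E,\mathcal E_*$ be nonzero separable Hilbert spaces. For holomorphic $S=\sum S_nz^n:\mathbb D^d\to\mathcal L(\mathcal E,\mathcal E_*)$, put $\|S\|_{\mathcal A}=\sup\|S(T)\|$, where $T$ ranges over commuting $d$-tuples of strict contractions. Then
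$$\|S\|_\infty\le\|S\|_{\mathcal A}\le\sum\|S_n\|.$$
The Schur–Agler class is defined by $\|S\|_{\mathcal A}\le1$.

Write $S_r(z)=S(rz)$ for $0<r<1$. We call $S$ **regular** if $\|S_r-S\|_{\mathcal A}\to0$ as $r\to1$, or equivalently if $S$ is a limit of polynomials in $\|\cdot\|_{\mathcal A}$. Every function with absolutely convergent Taylor series is regular.

For $n\in\mathbb Z^d$ put $|n|=n_1+\dots+n_d$, without absolute values. Let $\mathbf e_k$ be the standard basis of $\mathbb Z^d$. For formal Laurent series we use the convention $(w^n)^*=w^{-n}$.

A tuple of formal kernels
$$K_k(z,w)=\sum_{m,n}K_k[m,n]z^mw^{-n}=H_k(z)H_k(w)^*,\qquad k=1,\dots,d,$$
with coefficients acting on $\mathcal E_*\oplus\mathcal E$, is *admissible* if the first row of $H_k$ is supported in $\mathbb Z_+^d$ and the second in $-\mathbf e_k-\mathbb Z_+^d$. It is an **augmented Agler decomposition** of $S$ if also
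$$\partial K:=\sum_k(1-z_kw_k^{-1})K_k=\Delta_S:=\begin{bmatrix}I-S(z)S(w)^*&S(w)-S(z)\\ S(z)^*-S(w)^*&S(z)^*S(w)-I\end{bmatrix}.\tag{1}$$
Let $\mathfrak A(S)$ be the set of these decompositions, with the topology of weak convergence of coefficients. It is nonempty exactly when $\|S\|_{\mathcal A}\le1$ [Ag, BT].

Write $\mathcal H(K_k)$ for the reproducing kernel space of $K_k$. Following [BKSV, Definitions 5.6 and 5.8], a decomposition $K$ is

* **strictly closely connected** if both $\sum_k\mathcal H(K_k)$ and $\sum_kz_k\mathcal H(K_k)$ are direct sums;
* **minimal** if, in addition, summation is injective on the Hilbert direct sum of the spaces $z^n\mathcal H(K_k)$, where $|n|=0$ and $1\le k\le d$.

The definition of minimality in [BKSV] refers to a shift-invariant set $\Omega\subset\mathbb Z^d$. We always take the balanced set $\Omega=\{|n|\ge0\}$, which has no boundary at infinity; see Remark 2 in §7.

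### Previous results

Let $\mathcal K_S$ be the de Branges–Rovnyak model of the minimal scattering system of $S$, recalled in §2. Put $\mathcal F=\binom SI\mathcal E$ and $\mathcal F_*=\binom I{S^*}\mathcal E_*$. The model theorem [BKSV, Theorem 5.9] says that **if** $K$ is minimal, then the spaces $\mathcal L_k=\mathcal H(K_k)$ satisfy
$$\mathcal K_S=\bigoplus_{|n|<0}z^n\mathcal F_*\oplus\bigoplus_{|n|=0}\bigoplus_kz^n\mathcal L_k\oplus\bigoplus_{|n|\ge0}z^n\mathcal F,\qquad \mathcal F\oplus\bigoplus_k\mathcal L_k=\mathcal F_*\oplus\bigoplus_kz_k\mathcal L_k.\tag{2}$$
This yields a *scattering-minimal* unitary realization of $S$. Whether minimal decompositions always exist is left open in [BKSV, Remark 5.10]. Similarly, [BKSV, Theorem 8.1] gives a unitary realization on $\bigoplus_k\mathcal H(K_k)$ **if** $K$ is strictly closely connected.

For general $d$, Ball, Sadosky and Vinnikov [BSV] obtain this geometry in a scattering system that need not be minimal. For $d=2$ they work inside $\mathcal K_S$, using two canonical orthogonal splittings. Bickel and Knese [BK] developed that construction further. It is specific to two variables.

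For $d=3$, Knese [K1] found a Schur–Agler rational inner function of degree $(1,1,1)$ that needs at least six states. This bound is attained [JJ]. His example already signals an obstruction to minimality at norm one. I know of no previous general existence theorem for either kind of decomposition when $d\ge3$.

### New results

**Theorem A.** *Let $S$ be regular with $\|S\|_{\mathcal A}<1$. Then the minimal decompositions form a dense $G_\delta$ subset of $\mathfrak A(S)$. In particular, $\mathcal K_S$ has the structure (2).*

*Moreover, for every unitary realization $U$ of $S$ on $\mathcal H=\bigoplus\mathcal H_k$ and every $\varepsilon>0$, there is a scattering-minimal unitary realization $U'$ of $S$ with $\mathcal H_k\subset\mathcal H'_k$ and $\|U'|_{\mathcal H\oplus\mathcal E}-U\|\le\varepsilon$.*

Consequently, $S$ is Schur–Agler if and only if $rS_r$ has a scattering-minimal realization for every $r<1$. Thus minimal scattering systems alone suffice to characterize the class.

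**Theorem B.** *If $\|S\|_{\mathcal A}<1$, the strictly closely connected decompositions form a dense $G_\delta$ subset of $\mathfrak A(S)$.*

**Theorem C.** *Let $d\ge3$.*

1. *There is a $5\times5$ inner matrix polynomial of Agler norm one, of degree at most one in each variable, that has no strictly closely connected decomposition.*
2. *There is a scalar function $F$ with $\|F\|_{\mathcal A}\le3$ such that, for $0<c\le1/4$, no Schur–Agler function $S$ with $\|S-cF\|_\infty<c/4$ has a minimal decomposition.*

Part 1 shows that Theorems A and B fail at norm one. Part 2 shows that Theorem A fails without regularity, even at arbitrarily small norm. Each part answers the question of [BKSV] negatively.

## 2. Colligations and scattering

A *colligation* is a contraction
$$U=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\mathcal H\oplus\mathcal E\to\mathcal H\oplus\mathcal E_*,\qquad\mathcal H=\bigoplus_{k=1}^d\mathcal H_k,$$
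with $\mathcal H$ separable. Let $P_k$ be the projection onto $\mathcal H_k$, and put $Z=\sum z_kP_k$. Define
$$O=C(I-ZA)^{-1}=\sum O_nz^n,\qquad R=(I-ZA)^{-1}ZB=\sum R_nz^n,$$
$$S_U=D+CR,\qquad \Pi_Uh=(Oh,R^*h).$$
A *realization* of $S$ always means a unitary colligation with $S_U=S$. Every Schur–Agler function has one [Ag].

We recall the scattering system of a realization, in the coordinates of [BKSV, Remark 4.1]. Let $\mathcal K$ be the space of solutions on $\mathbb Z^d$ of
$$P_kx(n+\mathbf e_k)=P_k(Ax(n)+Bu(n)),\qquad y(n)=Cx(n)+Du(n),$$
with finite squared norm
$$\sum_{|n|<\ell}\|y(n)\|^2+\sum_{|n|=\ell}\|x(n)\|^2+\sum_{|n|\ge\ell}\|u(n)\|^2.$$
Since $U$ is unitary, this norm is independent of $\ell\in\mathbb Z$. The data appearing in it can be prescribed freely and determine the solution. Translations give commuting unitaries $\mathcal U_k$ on $\mathcal K$.

Embed $\mathcal H$ and $\mathcal E$ in $\mathcal K$ as the data $x(0)$ and $u(0)$ for $\ell=0$. Embed $\mathcal E_*$ as the datum $y(0)$ for $\ell=1$. Then, for every $\ell$,
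$$\mathcal K=\bigoplus_{|n|<\ell}\mathcal U^n\mathcal E_*\oplus\bigoplus_{|n|=\ell}\mathcal U^n\mathcal H\oplus\bigoplus_{|n|\ge\ell}\mathcal U^n\mathcal E,\tag{3}$$
and
$$h+e=\sum_k\mathcal U_kP_k(Ah+Be)+(Ch+De).\tag{4}$$

Let $J:\mathcal K\to L^2(\mathbb T^d,\mathcal E_*\oplus\mathcal E)$ send a solution to $(\sum y(n)z^n,\sum u(n)z^n)$. Then
$$J\mathcal U_k=z_kJ,\qquad J|_{\mathcal H}=\Pi_U,\qquad JJ^*=W_S:=\begin{bmatrix}I&S\\S^*&I\end{bmatrix}.$$
Hence $J$ is a coisometry onto $\mathcal K_S:=\operatorname{ran}W_S^{1/2}$, equipped with its range norm
$$\|f\|_S=\sup\{|\langle f,g\rangle|:\ g\text{ a trigonometric polynomial},\ \langle W_Sg,g\rangle\le1\}.\tag{5}$$
If $S$ is unitary almost everywhere on $\mathbb T^d$, then $\mathcal K_S=\{(y,S^*y):y\in L^2\}$. If $\|S\|_\infty<1$, then $\|f\|_S^2=\langle W_S^{-1}f,f\rangle$, so
$$\|(y,u)\|_S^2=\|y\|_2^2+\|(I-S^*S)^{-1/2}(u-S^*y)\|_2^2,\qquad \|(y,0)\|_S=\|(I-SS^*)^{-1/2}y\|_2.\tag{6}$$

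The realization is **scattering-minimal** if $J$ is injective. In that case (3) and (4) become (2). The space $\ker J$ reduces every $\mathcal U_k$ and is orthogonal to $\mathcal E$ and $\mathcal E_*$. Thus $U$ is scattering-minimal exactly when $\|\Pi_Uh\|_S=1$ for all $h$ in some orthonormal basis of $\mathcal H$.

Put $H=\binom O{R^*}$. Applying $J$ to (4) gives
$$\left[H,\ \binom SI\right]=\left[HZ,\ \binom I{S^*}\right]U.\tag{7}$$
So $U$ *induces* the decomposition $K_k=H(z)P_kH(w)^*$. The kernel $K_k$ is the matrix of the operator $\Pi_UP_k\Pi_U^*$, and $\mathcal H(K_k)=\Pi_U\mathcal H_k$ with the range norm.

Every decomposition is induced by a realization. This is the lurking isometry argument ([BT], [BKSV, §7]). Indeed, take $H=[H_1,\dots,H_d]$ and enlarge $\mathcal H_1$ by an infinite-dimensional space on which $H$ vanishes. Then (1) gives a unitary $U$ satisfying (7), and the support conditions force $H=\binom O{R^*}$.

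In particular $0\le K_k\le W_S\le2I$. The defining conditions of $\mathfrak A(S)$ are weakly closed. Therefore $\mathfrak A(S)$ is compact and metrizable, and its topology is the weak operator topology.

**Lemma 1.** *Let $U$ induce $K$. Put $\mathcal N_k=\mathcal H_k\cap\ker J$ and $\mathcal H_k^0=\mathcal H_k\ominus\mathcal N_k$. The following are equivalent:*

1. *$K$ is minimal.*
2. *$\mathcal H_k^0\perp\ker J$ for all $k$.*
3. *Some scattering-minimal realization induces $K$.*

*If $\|S\|_\infty<1$, the minimal decompositions form a $G_\delta$ subset of $\mathfrak A(S)$.*

*Proof.* Put $\mathcal H^0=\bigoplus\mathcal H_k^0$, $\mathcal N=\bigoplus\mathcal N_k$, $\mathcal V=\bigoplus_{|n|=0}\mathcal U^n\mathcal H$ and $\mathcal V^0=\bigoplus_{|n|=0}\mathcal U^n\mathcal H^0$. We always have $\mathcal V\ominus\mathcal V^0\subset\ker J\subset\mathcal V$. The summation map in the definition of minimality is $J|_{\mathcal V^0}$. If it is injective, then $\ker J=\mathcal V\ominus\mathcal V^0$. This proves 1⇒2.

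Assume 2. A vector $h+e$ lies in $\ker J$ exactly when $h\in\mathcal N$ and $e=0$. A vector $\sum\mathcal U_kP_kh'+e_*$ lies there exactly when $h'\in\mathcal N$ and $e_*=0$. By (4), $U\mathcal N=\mathcal N$. Restricting $U$ to $\mathcal H^0\oplus\mathcal E$ therefore gives a realization that induces $K$ and whose map $\Pi$ is isometric into $\mathcal K_S$. This proves 2⇒3.

The implication 3⇒1 follows from (3) and the injectivity of $J$.

If $\|S\|_\infty<1$, condition 2 says that each positive contraction $\Gamma_k=W_S^{-1/2}K_kW_S^{-1/2}$ is a projection. Equivalently, $\langle\Gamma_kf,f\rangle-\|\Gamma_kf\|^2=0$ for all $f$ in a countable dense set. These functions of $K$ are nonnegative and upper semicontinuous, so their common zero set is a $G_\delta$. ∎

## 3. Proof of Theorem A

We damp the system slightly and collect the part of the escaping signal that is hidden from both input and output. We return that part to the output after a long delay. Finally we correct the small error in the transfer function, and iterate.

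The iteration of high-frequency corrections is in the spirit of Aleksandrov's construction of inner functions [Al]. That multiplication by a high monomial can produce Schur–Agler functions was observed in [K2, GKW]; Lemma 3 is the version we need.

### 3.1. Three tools

For unitary colligations, call $U'$ an **$\varepsilon$-extension** of $U$ if $\mathcal H_k\subset\mathcal H_k'$ for all $k$ and $\|U'|_{\mathcal H\oplus\mathcal E}-U\|\le\varepsilon$. Unitarity gives the same estimate for the adjoints.

If the compression of $U'$ to the original spaces is within $\delta$ of $U$, then $U'$ is a $\sqrt{2\delta}$-extension. This follows from $\|U'x-Ux\|^2=2\operatorname{Re}\langle Ux-U'x,Ux\rangle$.

Each of $O_n^*$, $R_n$ and $S_n$ is a finite sum of words in $U$ or $U^*$ and the coordinate projections. By telescoping, an $\varepsilon$-extension changes each of them by at most $c_n\varepsilon$. Thus for every trigonometric polynomial $f$ there is a constant $c_f\ge1$, independent of the colligations, such that
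$$\|\Pi_{U'}^*f-\Pi_U^*f\|\le c_f\varepsilon.\tag{8}$$

**Lemma 2 (correction).** *Let $\|S\|_{\mathcal A}<1$ and $0<t<1$. Let $T$ be a colligation on $\mathcal H$ with $\|S_T-S\|_{\mathcal A}\le t(1-\|S\|_{\mathcal A})$. Then $S$ has a realization $U'$ with $\mathcal H_k\subset\mathcal H'_k$ whose compression is within $3t$ of $T$, and for which $\Pi_{U'}|_{\mathcal H}=\sqrt{1-t}\,\Pi_T$.*

*Proof.* The function $Q=S+\frac{1-t}t(S-S_T)$ is Schur–Agler, and $S=(1-t)S_T+tQ$. Run $T$ and a realization of $Q$ in parallel. Feed them $\sqrt{1-t}\,u$ and $\sqrt t\,u$, and add their outputs with the same weights. The resulting colligation $G$ has all the required properties except unitarity.

Add two $\ell^2$ spaces of sequences $(a_j)_{j\ge0}$ and $(b_j)_{j\ge0}$ to its first state component. For $x$ in the domain of $G$, define
$$U'(x,(a_j),(b_j))=\big(Gx+D_{G^*}a_0,\ (a_1,a_2,\dots),\ (D_Gx-G^*a_0,b_0,b_1,\dots)\big),$$
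where $D_G=(I-G^*G)^{1/2}$. This is the usual unitary dilation. A signal starting in the old state or input space never enters the $a$-sequence and never returns from the $b$-sequence. Hence the transfer function is unchanged, as is $\Pi$ on the old state space. ∎

For operator functions on $\mathbb T^d$, let $\|L\|_W=\sum\|\widehat L(n)\|$ be the Wiener norm. It is submultiplicative, and it is finite for functions that are smooth in operator norm. Put $\omega_N=(z_1\cdots z_d)^N$.

**Lemma 3 (delay).** *If $\|L\|_W<\infty$, there are analytic polynomials $L_N$ such that*
$$\|L_N\|_{\mathcal A}\le\|L\|_\infty,\qquad\|L_N-\omega_NL\|_W\to0,\qquad\|L_N(0)\|\to0.$$

*Proof.* Set
$$L_N(z)=(N+1)^{-d}\sum_{m,n\in\{0,\dots,N\}^d}z^m\,\widehat L(m-n)\,z^{(N,\dots,N)-n}.$$
This is a normalized row of monomials, times a Toeplitz matrix of norm at most $\|L\|_\infty$, times a normalized column of monomials. That proves the first bound. Also, $L_N$ is $\omega_N$ times a Fejér mean of $L$, and $L_N(0)=(N+1)^{-d}\widehat L(-N,\dots,-N)$. ∎

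### 3.2. Making one state almost visible

**Proposition 4.** *Let $S$ be regular with $\|S\|_{\mathcal A}<1$. Let $U$ realize $S$, let $h\in\mathcal H$ be a unit vector, and let $0<t<1/2$. Then some $\sqrt{8t}$-extension $U'$ of $U$ realizes $S$ and satisfies*
$$\|\Pi_{U'}h\|_S\ge(1-t)(1-2t).$$

*Proof.* **Step 1: damping.** Choose $r\in(1-t,1)$ with
$$\|S_r-S\|_{\mathcal A}<t(1-\|S\|_{\mathcal A}),\tag{9}$$
and put $s=\sqrt{1-r^2}$. Add an input $v\in\mathcal H$ and an output $v'\in\mathcal H$, and define the next state $x'$ and the outputs by
$$x'=r(Ax+Bu)+sv,\qquad y=Cx+Du,\qquad v'=-s(Ax+Bu)+rv.\tag{10}$$
This is a unitary colligation $\widetilde U$ with state operator $rA$. Its transfer function
$$\Theta=\begin{bmatrix}S_r&\Phi\\\Psi&\Xi\end{bmatrix}$$
is holomorphic near $\overline{\mathbb D}^d$ and unitary on $\mathbb T^d$. On the torus,
$$\Psi^*\Psi=I-S_r^*S_r,\qquad\Phi\Phi^*=I-S_rS_r^*,\qquad\Xi\Phi^*=-\Psi S_r^*.\tag{11}$$
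The first two operators are uniformly invertible.

Write $\Pi_{\widetilde U}h=(\alpha,\beta)$, where $\alpha=(\alpha_1,\alpha_2)$ corresponds to $(y,v')$ and $\beta=(\beta_1,\beta_2)$ to $(u,v)$. These functions are smooth. Since $\Theta$ is unitary on the torus, $\beta=\Theta^*\alpha$, so $\beta_1-S_r^*\alpha_1=\Psi^*\alpha_2$. Also $\|\alpha\|_2=1$, because the energy remaining in the state after $\ell$ steps is at most $r^{2\ell}$.

Let
$$g=\alpha_2-\Psi(\Psi^*\Psi)^{-1}\Psi^*\alpha_2$$
be the pointwise projection of $\alpha_2$ onto $\ker\Psi^*$. By (6) and (11),
$$\|(\alpha_1,\beta_1)\|_{S_r}^2=\|\alpha_1\|_2^2+\|\alpha_2-g\|_2^2=1-\|g\|_2^2.\tag{12}$$

**Step 2: the feedback function.** Fix a unit vector $e_*\in\mathcal E_*$. On the torus define
$$p=\Phi^*(\Phi\Phi^*)^{-1/2}e_*,\qquad q=\frac g{\sqrt{\|g\|^2+t^2}},\qquad L=pq^*.$$
The function $L$ is smooth. Since $\|p\|=1$ and $g$ is bounded, $\|L\|_\infty<1$. We have $q^*\Psi=0$, and hence $q^*\Xi p=0$ by (11). Therefore
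$$L\Psi=0,\qquad L\Xi L=0,\qquad\Phi L\alpha_2=\gamma\,(I-S_rS_r^*)^{1/2}e_*,\tag{13}$$
where $\gamma=\|g\|^2/\sqrt{\|g\|^2+t^2}$. Pointwise, $0\le\|g\|-\gamma\le t$.

Take $L_N$ from Lemma 3, and put $M_N=(I-L_N\Xi)^{-1}L_N$. The Neumann series for the inverse converges uniformly on $\overline{\mathbb D}^d$. By (13),
$$(I-\omega_NL\Xi)^{-1}=I+\omega_NL\Xi,\qquad(I-\omega_NL\Xi)^{-1}\omega_NL=\omega_NL.$$
These inverses have Wiener norms bounded independently of $N$. A Neumann series perturbation in the Wiener algebra therefore gives
$$\|M_N-\omega_NL\|_W\to0.\tag{14}$$

**Step 3: closing the loop.** Connect a realization of $L_N$ to (10), with input $v'$ and output $v$. The connection is well defined because $I-rL_N(0)$ is invertible. Adding the two energy identities shows that the resulting colligation $T_N$ is isometric. Since $L_N(0)\to0$, its compression to the original spaces tends in norm to $\operatorname{diag}(rI,I)U$. For large $N$ this compression is within $t$ of $U$.

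Solving the feedback equations gives
$$S_{T_N}=S_r+\Phi M_N\Psi,\qquad\Pi_{T_N}h=\big(\alpha_1+\Phi M_N\alpha_2,\ \beta_1+(M_N\Psi)^*\beta_2\big).$$
By (13) and (14), $S_{T_N}\to S_r$ in the Wiener norm, and hence in the Agler norm. Moreover, uniformly on the torus,
$$\Pi_{T_N}h=(\alpha_1,\beta_1)+\omega_N\big(\gamma(I-S_rS_r^*)^{1/2}e_*,\,0\big)+o(1).$$
The inner product in $\mathcal K_{S_r}$ of the first two terms tends to zero by the Riemann–Lebesgue lemma. So (6) and (12) give
$$\lim_N\|\Pi_{T_N}h\|_{S_r}=\big(1-\|g\|_2^2+\|\gamma\|_2^2\big)^{1/2}\ge1-t.$$
The inequality is the triangle inequality in $\mathbb R^2$, since $\big|\|g\|_2-\|\gamma\|_2\big|\le t$.

**Step 4: correction.** By (9), Lemma 2 applies to $T_N$ for large $N$. It gives a realization $U'$ of $S$ whose compression is within $4t$ of $U$. Thus $U'$ is a $\sqrt{8t}$-extension.

Since $W_S\ge(1-\|S\|_\infty)I$, inequality (9) implies $W_{S_r}\ge(1-t)W_S$. Hence $\|f\|_S\ge\sqrt{1-t}\,\|f\|_{S_r}$ for all $f$. For large $N$ we conclude that
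$$\|\Pi_{U'}h\|_S\ge(1-t)\|\Pi_{T_N}h\|_{S_r}\ge(1-t)(1-2t).\qquad∎$$

### 3.3. Iteration

Starting from $U_0=U$, we construct realizations $U_j$ of $S$ on increasing state spaces $\mathcal H^{(j)}$. Choose an orthonormal basis of $\mathcal H^{(0)}$, and extend it whenever the space grows. By a diagonal enumeration, select basis vectors $h_j\in\mathcal H^{(j-1)}$ so that every basis vector ever introduced is selected infinitely often.

At stage $j$, Proposition 4 gives an $\varepsilon_j$-extension $U_j$ of $U_{j-1}$ with $\|\Pi_{U_j}h_j\|_S>1-1/j$. Here $\varepsilon_j>0$ may be as small as we please. By (5), there is a trigonometric polynomial $f_j$ with
$$\langle W_Sf_j,f_j\rangle\le1,\qquad|\langle h_j,\Pi_{U_j}^*f_j\rangle|>1-1/j.$$
We require $\varepsilon_j\le2^{-j}\varepsilon$, and $\varepsilon_j\le2^{-j}/c_{f_i}$ for all $i<j$.

Let $\mathcal H'_k$ be the completion of $\bigcup_j\mathcal H_k^{(j)}$. The operators $U_j$ converge on each $\mathcal H^{(i)}\oplus\mathcal E$, and their adjoints converge on each $\mathcal H^{(i)}\oplus\mathcal E_*$. The limits extend to mutually adjoint isometries. They therefore define a unitary colligation $U'$.

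For every $j$, this $U'$ is a $(\sum_{i>j}\varepsilon_i)$-extension of $U_j$. In particular it is an $\varepsilon$-extension of $U$. Convergence of Taylor coefficients shows that it realizes $S$. By (5) and (8),
$$\|\Pi_{U'}h_j\|_S\ge|\langle h_j,\Pi_{U'}^*f_j\rangle|\ge1-1/j-2^{-j}.$$
Each basis vector $h$ occurs infinitely often, so $\|\Pi_{U'}h\|_S=1$. Hence $U'$ is scattering-minimal.

Every decomposition is induced by some $U$. By (8), the decompositions induced by $U'$ converge to it as $\varepsilon\to0$. Lemma 1 completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

For a trigonometric polynomial $f$, define
$$\delta_{k,f}(K)^2=\inf_g\Big(\langle K_k(f-g),f-g\rangle+\sum_{j\ne k}\langle K_jg,g\rangle\Big),$$
where $g$ ranges over trigonometric polynomials. This function of $K$ is upper semicontinuous. For any factorization $K_j=\Pi P_j\Pi^*$ we have
$$\delta_{k,f}(K)=\operatorname{dist}(P_k\Pi^*f,\operatorname{ran}\Pi^*).$$

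The sum $\sum\mathcal H(K_j)$ is direct exactly when $\ker\Pi$ is invariant under every $P_j$. Equivalently, $\delta_{k,f}(K)=0$ for all $k$ and all $f$ in a countable total set. We show that each open set $\{\delta_{k,f}<\varepsilon\}$ is dense.

**Two preliminary facts.** Fix $\rho\in(\|S\|_{\mathcal A},1)$ and a unit vector $a=(e_*,0)\in\mathcal E_*\oplus\mathcal E$. Put $\kappa=1-\rho$.

First, there is an admissible tuple $K^\circ$ with
$$\partial K^\circ=\Delta_S-\kappa aa^*.\tag{15}$$
Indeed, $\Delta_S-\kappa aa^*=\rho\Delta_{S/\rho}+\kappa\operatorname{diag}(X,-Y)$, where
$$X=I-e_*e_*^*+\rho^{-1}S(z)S(w)^*,\qquad Y=I+\rho^{-1}S(z)^*S(w)$$
are positive kernels. Take $\rho$ times a decomposition of $S/\rho$, and add
$$\kappa\operatorname{diag}\Big(\sum_{j\ge0}z_1^jw_1^{-j}X,\ \sum_{j\ge1}z_1^{-j}w_1^jY\Big)$$
to its first kernel. Each coefficient here is a finite sum.

Second, for an admissible tuple $M$ put $c_M(n)=\sum_j\langle M_j[n,n]a,a\rangle$. Suppose $\langle(\partial M)[n,n]a,a\rangle$ is at most $1$ for $n=0$ and at most $0$ otherwise. Summing over $n\in\mathbb Z_+^d$ with $|n|\le m$ gives
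$$\sum_{|n|=m}c_M(n)\le1\qquad(m\ge0).\tag{16}$$
This applies to $K^\circ$ and to every $K\in\mathfrak A(S)$. Since $d\ge2$, it follows that
$$\inf_{N\in\mathbb Z_+^d}\big(c_K(N)+c_{K^\circ}(N)\big)=0.\tag{17}$$

**The perturbation.** Let $U$ induce $K$, and write $\Pi=\Pi_U$. Suppose $\delta_{k,f}(K)>0$. Then $P_k\Pi^*f=h_1+\lambda q$, where $h_1\in\overline{\operatorname{ran}\Pi^*}$ and $q$ is a unit vector in $\ker\Pi$. Put
$$A_0=A(I-qq^*),\qquad G=q^*(I-ZA_0)^{-1},\qquad\phi=GZAq.$$
Then $G(0)=q^*$, $Gq=1$ and $\phi(0)=0$. Since $q^*R=0$, we have $R=(I-ZA_0)^{-1}ZB$, so $GZB=0$. Consequently
$$[GZ,\ 0]\,U=[G-(1-\phi)q^*,\ 0].$$
Combine this with (7), the identity $Hq=0$, and the unitarity of $U$. We obtain
$$\partial\big(H(z)P_jG(w)^*\big)_j=0,\qquad\partial\big(G(z)P_jG(w)^*\big)_j=1-\phi(z)\phi(w)^*.\tag{18}$$

For $N\in\mathbb Z_+^d$, define scalar positive kernels $E_j$ as follows. Choose an increasing lattice path from $0$ to $N$. For each step $n\to n+\mathbf e_j$, put the term $z^nw^{-n}$ into $E_j$. Then add
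$$\sum_{i\ge0}z^{N+i\mathbf e_1}\phi(z)\phi(w)^*w^{-N-i\mathbf e_1}$$
to $E_1$. This gives
$$\partial E=1-z^Nw^{-N}\big(1-\phi(z)\phi(w)^*\big),\qquad E_j[N,N]=0.\tag{19}$$

For $0<t<1$ set
$$H'=\sqrt{1-t}\,H+\sqrt{t\kappa}\,z^NaG,\qquad K'_j=H'(z)P_jH'(w)^*+t\kappa E_j\,aa^*+tK_j^\circ.$$
By (15), (18) and (19), $K'\in\mathfrak A(S)$. Factor $K'_j=\Pi'P'_j\Pi'^*$ using the direct sum of three state spaces, one for each summand.

By (16), the tuple $(z^NG(z)P_jG(w)^*w^{-N}+E_j)\,aa^*$ has coefficients of norm at most one. Hence, for each fixed trigonometric polynomial $g$,
$$\Pi'^*g\to(\Pi^*g,0,0)\quad\text{as }t\to0,\text{ uniformly in }N.\tag{20}$$
In particular $K'\to K$, uniformly in $N$. For $g_N=(t\kappa)^{-1/2}z^Na$, the identities $G(0)=q^*$ and $E_j[N,N]=0$ give
$$\|\Pi'^*g_N-(q,0,0)\|^2\le\frac{c_K(N)+c_{K^\circ}(N)}{t\kappa}.$$

First choose $g$ with $\Pi^*g$ close to $h_1$. Next choose $t$ small, using (20). Finally choose $N$ using (17). Then $K'$ is as close to $K$ as desired, and
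$$\|P'_k\Pi'^*f-\Pi'^*(g+\lambda g_N)\|<\varepsilon.$$
This proves density. By Baire's theorem, $\sum\mathcal H(K_j)$ is direct for $K$ in a dense $G_\delta$ set.

**The shifted sum.** The colligation $U^*$ realizes $S^\sharp(z)=S(\bar z)^*$, which has the same Agler norm as $S$. With $\iota(y,u)(z)=(u(z^{-1}),y(z^{-1}))$, the definitions give
$$\Pi_{U^*}P_j=\iota\,z_j\Pi_UP_j.$$
This induces a homeomorphism $K\mapsto K^\sharp$ from $\mathfrak A(S)$ onto $\mathfrak A(S^\sharp)$, with $\mathcal H(K_j^\sharp)=\iota z_j\mathcal H(K_j)$. Applying the result just proved to $S^\sharp$ shows that $\sum z_j\mathcal H(K_j)$ is also direct on a dense $G_\delta$ set. Intersecting the two sets proves Theorem B. ∎

## 5. Proof of Theorem C(1)

In this section indices $k\in\{1,2,3\}$ are read modulo $3$. For $a,b\in\mathbb C^3$ put
$$c_k^\pm=\frac{z_{k\pm1}(z_ka_k\pm b_k)}{\sqrt2},\qquad p_k=\frac{c_k^+-c_{k+1}^-}{\sqrt2},\qquad q_k=\frac{z_{k+2}(c_k^++c_{k+1}^-)}{\sqrt2}.$$
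The map $(a,b)\mapsto(p,q)$ is a product of constant unitaries and diagonal matrices of monomials. It is therefore Schur–Agler and unitary on the torus. Explicitly,
$$\begin{aligned}2p_k&=z_kz_{k+1}(a_k-a_{k+1})+z_{k+1}b_k+z_kb_{k+1},\\ 2q_k&=z_1z_2z_3(a_k+a_{k+1})+z_{k+1}z_{k+2}b_k-z_kz_{k+2}b_{k+1}.\end{aligned}\tag{21}$$
In particular $\sum q_k=z_1z_2z_3\sum a_k$. With $X=\{a\in\mathbb C^3:\sum a_k=0\}$, the map restricts to a $5\times5$ Schur–Agler inner polynomial
$$S(z):X\oplus\mathbb C^3\to\mathbb C^3\oplus X.$$

Let $U$ be any realization of $S$ in $d$ variables, and let $K$ be its decomposition. We show that $\sum z_k\mathcal H(K_k)$ is not direct. Write $R=ZY$, where $Y=(I-AZ)^{-1}B=\sum Y_nz^n$ and $Y_0=B$.

**Degree bounds.** Since $S$ is unitary on the torus, $R^*h=S^*Oh$ there for every $h$. As $Oh$ is analytic, $\deg_{z_j}(Re)\le\deg_{z_j}(Se)$ for all $e$ and $j$.

Thus $P_jY=0$ for $j>3$, and $Y$ depends only on $z_1,z_2,z_3$. Let $b^{(k)}$ be the $k$th basis vector of the second input summand. By (21), $Sb^{(k)}$ is independent of $z_k$. Since $P_kR=z_kP_kY$, we get
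$$P_kY_n=0\quad\text{if }n_k\ge1,\qquad P_kBb^{(k)}=0.\tag{22}$$

**The operator $B$ on $X$.** Let $h\in\mathcal H_{k+2}$. Then
$$R^*h=z_{k+2}^{-1}\sum_nY_n^*h\,z^{-n},$$
and $SR^*h=Oh$ is analytic. Write $B^*h=(a,b)$. By (21), the coefficient of $z_kz_{k+1}z_{k+2}^{-1}$ in the $p_k$-component of $SR^*h$ is $(a_k-a_{k+1})/2$. This coefficient must vanish.

It follows that $P_{k+2}B$ annihilates the line $\{a\in X:a_{k+2}=0\}$. Hence there are vectors $h_k\in\mathcal H_k$ with
$$Ba=a_1h_1+a_2h_2+a_3h_3\qquad(a\in X).$$
Since $D=S(0)=0$, we have $B^*B=I$ and $B^*A=0$. The first identity gives $\|h_j\|^2+\|h_k\|^2=2$ for $j\ne k$. So each $h_k$ is a unit vector.

**The overlap.** From $Y=B+AZY$ we get $B^*Y=I$. Let $v$ be either $Y_ne$ with $n\ne0$, or one of the vectors $Bb^{(j)}$. Then $v\perp BX$, so the three numbers $\langle v,h_k\rangle$ are equal. By (22), at least one of them is zero. Hence all three vanish.

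Therefore $Y^*h_k$ is the constant vector $\xi_k\in X$ determined by $\langle a,\xi_k\rangle=a_k$ for $a\in X$. These vectors are nonzero, and $\xi_1+\xi_2+\xi_3=0$. So the nonzero elements
$$z_k\Pi_Uh_k=(S\xi_k,\xi_k)\in z_k\mathcal H(K_k),\qquad k=1,2,3,$$
sum to zero. Every decomposition is induced by a realization, so none is strictly closely connected. ∎

By Theorem A, for this polynomial and $|\lambda|\le1$, the function $\lambda S$ has a minimal decomposition exactly when $|\lambda|<1$.

## 6. Proof of Theorem C(2)

We use Rudin's theorem [R, Theorem 3.5.3]: every positive, bounded, lower semicontinuous function on $\mathbb T^2$ is almost everywhere the modulus of a function in $H^\infty(\mathbb D^2)$.

Choose a dense open set $V\subset\mathbb T$ of normalized measure less than $1/3$. By Rudin's theorem there is $f\in H^\infty(\mathbb D^2)$ such that, almost everywhere on $\mathbb T^2$,
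$$|f(\zeta_1,\zeta_2)|=\begin{cases}1,&\zeta_1\bar\zeta_2\in V,\\ 1/2,&\zeta_1\bar\zeta_2\notin V.\end{cases}$$
After multiplying by $z_1z_2$, we may assume that $f$ vanishes on both axes. Set
$$F=f(z_1,z_2)+f(z_2,z_3)+f(z_3,z_1).$$
Andô's inequality [An] gives $\|F\|_{\mathcal A}\le3$.

Let $S$ be Schur–Agler with $\|S-cF\|_\infty<c/4$, where $0<c\le1/4$. Then $\|S\|_\infty<1$. Suppose $S$ has a minimal decomposition, and take a scattering-minimal realization from Lemma 1.

Let $\mathcal R\subset\mathcal K$ be the orthogonal complement of all the spaces $\mathcal U^n\mathcal E$. Since $J$ is unitary onto $\mathcal K_S$, formula (6) identifies $\mathcal R$ with the *scalar* space $L^2(\mathbb T^d)$, through
$$(y,0)\mapsto y/\sqrt{1-|S|^2}.$$
Under this identification $\mathcal U_k$ is multiplication by $\zeta_k$. We construct three vectors in $\mathcal R$ that cannot coexist in a space of multiplicity one.

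**Step 1: a vector attached to a coordinate plane.** Let $(i,j)$ be one of $(1,2),(2,3),(3,1)$, and put $\Lambda=\{i,j\}$. Let $\mathbb Z^\Lambda\subset\mathbb Z^d$ be the corresponding coordinate plane. Put
$$P=P_i+P_j,\qquad\mathcal G=(I-P)\mathcal H\oplus\mathcal E.$$

The spaces $\mathcal U^n\mathcal G$, $n\in\mathbb Z^\Lambda$, are mutually orthogonal. For $|n|=0$ and $n\ne0$, the relation $\mathcal G\perp\mathcal U^n\mathcal G$ follows from (3). For $|n|>0$, note that the forward solution starting from a vector of $\mathcal G$ is supported in $\mathbb Z_+^d$. It therefore has $u(n)=0$ and $P_kx(n)=0$ for $k\notin\Lambda$, because $n-\mathbf e_k\notin\mathbb Z_+^d$. The case $|n|<0$ follows by translation.

Let $e_*=1\in\mathcal E_*\subset\mathcal K$. For $n\in\mathbb Z^\Lambda$, its projection onto $\mathcal U^{-n}\mathcal G$ is $\mathcal U^{-n}\gamma_n$, where
$$\gamma_n=(I-P)O_n^*e_*+S_n^*e_*,$$
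and $\gamma_n=0$ unless $n\in\mathbb Z_+^\Lambda$. Define
$$\xi^\Lambda=e_*-\sum_{n\in\mathbb Z_+^\Lambda}\mathcal U^{-n}\gamma_n.$$
This is the component of $e_*$ orthogonal to all these translates of $\mathcal G$.

Inverting (4) gives $e_*=C^*e_*+D^*e_*$, and $h=\mathcal U_k^{-1}(A^*h+B^*h)$ for $h\in\mathcal H_k$. Apply the second identity repeatedly, only for $k\in\Lambda$. Induction on $\ell$ gives
$$e_*-\sum_{n\in\mathbb Z_+^\Lambda,\ |n|\le\ell}\mathcal U^{-n}\gamma_n=\sum_{n\in\mathbb Z_+^\Lambda,\ |n|=\ell}\mathcal U^{-n}PO_n^*e_*=:\xi_\ell^\Lambda.$$
Thus $\xi^\Lambda_\ell\to\xi^\Lambda$. By (3), $\xi^\Lambda\in\mathcal R$. Moreover, for every $m\in\mathbb Z^d$,
$$\mathcal U^m\xi^\Lambda=\lim_{\ell\to\infty}\mathcal U^m\xi^\Lambda_{\ell+|m|},\qquad\mathcal U^m\xi^\Lambda_{\ell+|m|}\in\bigoplus_{|n|=-\ell,\ n\in m+\mathbb Z^\Lambda}\mathcal U^n\mathcal H.\tag{23}$$

**Step 2: its modulus.** Let $s(z_i,z_j)$ and $\varphi(z_i,z_j)$ be the restrictions of $S$ and $O(I-P)$ obtained by setting the other variables to zero. For $m\in\mathbb Z^\Lambda$, Parseval's identity gives
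$$\langle\mathcal U^m\xi^\Lambda,\xi^\Lambda\rangle=\int_{\mathbb T^2}\zeta^m\big(1-|s|^2-\|\varphi\|^2\big).$$
For $m\notin\mathbb Z^\Lambda$, the inner product vanishes by (3) and (23). Hence, viewing $\xi^\Lambda$ in $L^2(\mathbb T^d)$,
$$|\xi^\Lambda(\zeta)|^2=1-|s(\zeta_i,\zeta_j)|^2-\|\varphi(\zeta_i,\zeta_j)\|^2.\tag{24}$$
In particular, the Hilbert-space-valued $H^2$ function $\varphi$ is bounded.

We have $\|s-cf\|_\infty<c/4$. So (24) gives $\|\varphi\|^2\le1-9c^2/16$ almost everywhere on $\{\zeta_i\bar\zeta_j\in V\}$. By Fubini's theorem and the maximum principle,
$$\|\varphi(\lambda\omega,\lambda)\|^2\le1-9c^2/16\qquad(\lambda\in\mathbb D)$$
for almost every $\omega\in V$. These $\omega$ are dense in $\mathbb T$. By continuity inside the bidisk, the inequality holds for every $\omega\in\mathbb T$. Taking radial limits, we obtain the same bound almost everywhere on $\mathbb T^2$.

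On the other hand, $|s|<3c/4$ almost everywhere on
$$E_\Lambda=\{\zeta\in\mathbb T^d:\zeta_i\bar\zeta_j\notin V\}.$$
By (24), $\xi^\Lambda\ne0$ almost everywhere on $E_\Lambda$.

**Step 3: the contradiction.** Each $E_\Lambda$ has measure greater than $2/3$. Thus the indicator $\eta$ of the intersection of the three sets is a nonzero element of $L^2(\mathbb T^d)\cong\mathcal R$. By Step 2, for each $\Lambda$ it belongs to the closed span of $\{\mathcal U^m\xi^\Lambda:m\in\mathbb Z^d\}$.

Let $Q_\Lambda$ be the projection in $\mathcal K$ onto
$$\bigoplus\{\mathcal U^n\mathcal H:\ |n|=-\ell,\ -M\le n_k\le M\text{ for all }k\notin\Lambda\}.$$
For each $\Lambda$, approximate $\eta$ by a finite combination of translates of $\xi^\Lambda$, and use (23). This shows that for some $M$ and all sufficiently large $\ell$,
$$\|\eta-Q_\Lambda\eta\|<\|\eta\|/3\qquad\text{for all three }\Lambda.$$
Every index $k$ lies outside at least one $\Lambda$. By (3), the product of the three projections is therefore zero when $\ell>dM$. Telescoping gives
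$$\|\eta\|=\Big\|\eta-\prod_\Lambda Q_\Lambda\eta\Big\|\le\sum_\Lambda\|\eta-Q_\Lambda\eta\|<\|\eta\|,$$
a contradiction. ∎

By Theorem B, the functions $cF$ do have strictly closely connected decompositions. The two existence properties therefore differ.

## 7. Two remarks

**Remark 1.** It is asked in [BKSV, Remark 6.9] whether one of the sums $\sum\mathcal H(K_k)$ and $\sum z_k\mathcal H(K_k)$ can be direct while the other is not. This can happen. Take the scalar function $S=0$ on $\mathbb D^2$, put $\tau_k=z_kw_k^{-1}$, and let
$$K_1=\operatorname{diag}\Big(\tfrac12\sum_{j\ge0}\tau_1^j,\ \sum_{j\ge1}\tau_1^{-j}\Big),\qquad K_2=\operatorname{diag}\Big(\tfrac12\sum_{j\ge0}\tau_2^j,\ 0\Big).$$
Then $K\in\mathfrak A(0)$ and $(1,0)\in\mathcal H(K_1)\cap\mathcal H(K_2)$, while $z_1\mathcal H(K_1)\cap z_2\mathcal H(K_2)=\{0\}$. The decomposition $K^\sharp$ of §4 has the opposite behavior.

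**Remark 2.** We have used none of the statements in [BKSV] about boundaries at infinity. These require care, because energy can arrive along a diagonal rather than along a coordinate line. For example, replace the upper left entries of $K_1$ and $K_2$ in Remark 1 by
$$\sum_{j\ge0}(\tau_1\tau_2)^j\qquad\text{and}\qquad\tau_1\sum_{j\ge0}(\tau_1\tau_2)^j.$$
This is again a decomposition of $0$. Its kernels at $-\infty$ vanish, so the sum formula of [BKSV, Proposition 5.3] fails for $\Omega=\mathbb Z^2$. This is why we state minimality for the balanced set. By Lemma 1, that version is equivalent to being induced by a scattering-minimal realization.
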